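# The electrical Lie algebra is symplectic: a proof from the Jacobi identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the electrical Lie algebra $\mathfrak{el}_{2n}$ is isomorphic to $\mathfrak{sp}_{2n}(\mathbb R)$. We give a short proof that uses only the Jacobi identity and multiplication of matrix units. One family of brackets spans $\mathfrak{el}_{2n}$, and a homomorphism sends this family, term by term, to a basis of $\mathfrak{sp}_{2n}$.

## 1. The theorem

Let $K$ be a commutative ring in which $2$ is invertible, for example $K=\mathbb R$. The *electrical Lie algebra* $\mathfrak{el}_m$ is the Lie algebra over $K$ with generators $e_1,\dots,e_m$ and relations

$$
[e_i,e_j]=0\quad(|i-j|>1),\qquad\qquad [e_i,[e_i,e_j]]=-2e_i\quad(|i-j|=1).
$$

For $1\le i\le j\le m$, define the *interval brackets*

$$
e_{ii}=e_i,\qquad e_{ij}=[e_i,[e_{i+1},\dots,[e_{j-1},e_j]\dots]]\quad(i<j).
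$$

As usual, $\mathfrak{sp}_{2n}(K)=\{X: X^TJ+JX=0\}$, where $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$.

> **Theorem.** For every $n\ge1$, the Lie algebra $\mathfrak{el}_{2n}$ is isomorphic to $\mathfrak{sp}_{2n}(K)$, and the interval brackets form a basis of it.

For $K=\mathbb R$, the isomorphism is the main theorem of Lam and Pylyavskyy [LP, Theorem 3.1]. They then define the electrical Lie group to be $Sp_{2n}(\mathbb R)$, so their statement about groups requires nothing further.

## 2. Previous work and what is new

The shortest earlier proof I know is the original one in [LP]. It has three stages.

1. A homomorphism $\mathfrak{el}_{2n}\to\mathfrak{sp}_{2n}$ is written down in block matrices.
2. Surjectivity is proved by generating $\mathfrak{gl}_n$ inside the image, then using the root system of $\mathfrak{sp}_{2n}$ and the theorem $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$.
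3. The bound $\dim\mathfrak{el}_{2n}\le n(2n+1)$ is deduced from the Serre presentation of the strictly upper triangular subalgebra of $\mathfrak{sl}_{2n+1}$. Relations are lifted to a free Lie algebra and then deformed.

Su [S] extended the structure theory to odd rank and to other classical types. Berenstein, Gainutdinov and Gorbounov [BGG] studied electrical Lie algebras as flat deformations of nilpotent parts of Kac–Moody algebras. Earlier, in 't panhuis, Postma and Roozemond [IPR] had obtained symplectic Lie algebras from generators arranged along a path. They assume that each generator $x$ is extremal, meaning $[x,[x,L]]\subseteq Kx$ for the whole algebra $L$.

Two ingredients below are known. Interval brackets occur as spanning sets in [IPR], [LP] and [S]. The representation is the standard one, in coordinates of the kind used in [L] and [BGKT]. Checking its relations through Temperley–Lieb identities is an idea I recall from [GT].

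**What is new is the proof**, which makes two simplifications.

* **Stage 3 reduces to three generators.** A generator can be removed from either end of an interval bracket. An induction using only the commutation relations therefore reduces spanning to a two-line calculation with three consecutive generators. This replaces both the Serre presentation theorem and the deformation argument, and it needs no extremality hypothesis.
* **Stage 2 disappears.** In the chosen coordinates, the interval brackets map exactly, up to sign, to the elementary basis of symmetric matrices. Injectivity and surjectivity follow together, without root systems or a dimension count.

The proof uses no outside result, which is also why it works over any $K$. Attributions are from memory: I could not search the literature, so my comparison is with the works named here.

## 3. Proof

### Step 1. The interval brackets span $\mathfrak{el}_m$

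For $i<j$ we have

$$
e_{ij}=[e_i,e_{i+1,j}]=[e_{i,j-1},e_j]. \tag{1}
$$

The first equality is the definition. The second holds because $e_{ij}$ is obtained from $[e_{j-1},e_j]$ by applying the derivations $\operatorname{ad}e_{j-2},\dots,\operatorname{ad}e_i$, all of which kill $e_j$.

By (1) and the commutation relations, a generator outside an interval acts by

$$
[e_k,e_{pq}]=
\begin{cases}
e_{p-1,q}& k=p-1,\\
-e_{p,q+1}& k=q+1,\\
0& k<p-1\ \text{ or }\ k>q+1.
\end{cases} \tag{2}
$$

Let $W_{ij}$ be the span of the $e_{pq}$ with $i\le p\le q\le j$. For a generator inside an interval, we claim that

$$
[e_k,e_{ij}]\in W_{ij}\qquad(i\le k\le j). \tag{3}
$$

We use induction on $j-i$. If $k\ge i+2$, then $e_k$ commutes with $e_i$. By (1), the induction hypothesis and (2),

$$
[e_k,e_{ij}]=[e_i,[e_k,e_{i+1,j}]]\in[e_i,W_{i+1,j}]\subseteq W_{ij}.
$$

If $k\le j-2$, then $e_k$ commutes with $e_j$, and in the same way

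$$
[e_k,e_{ij}]=[[e_k,e_{i,j-1}],e_j]\in[W_{i,j-1},e_j]\subseteq W_{ij}.
$$

Otherwise $k-1\le i\le k\le j\le k+1$. If $j-i\le1$, then $[e_k,e_{ij}]$ is $0$ or $\pm2e_k$ by the defining relations.

This leaves $(i,j)=(k-1,k+1)$. Write $a,b,c$ for $e_{k-1},e_k,e_{k+1}$, so that (1) reads $e_{ij}=[a,[b,c]]=[[a,b],c]$. Apply the derivation $\operatorname{ad}b$ to each expression:

$$
\begin{aligned}
{}[b,e_{ij}]&=-[[a,b],[b,c]]-2[a,b],\\
[b,e_{ij}]&=\phantom{-}[[a,b],[b,c]]+2[b,c].
\end{aligned}
$$

Adding and dividing by $2$ gives $[b,e_{ij}]=[b,c]-[a,b]\in W_{ij}$. This proves (3).

By (2) and (3), $W_{1m}$ is stable under every $\operatorname{ad}e_k$, so it is an ideal. It contains the generators, so $W_{1m}=\mathfrak{el}_m$.

### Step 2. The interval brackets map to a basis of $\mathfrak{sp}_{2n}$

Let $m=2n$. Write $E_{pq}$ for the matrix units and $\varepsilon_p$ for the standard basis vectors of $K^{2n}$, and put

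$$
\Omega=\sum_{i=1}^{2n-1}(E_{i,i+1}-E_{i+1,i}).
$$

The form $x^T\Omega y$ has matrix $J$ in the basis

$$
\varepsilon_1,\ \ \varepsilon_1+\varepsilon_3,\ \ \dots,\ \ \varepsilon_1+\varepsilon_3+\dots+\varepsilon_{2n-1};\qquad \varepsilon_2,\ \varepsilon_4,\ \dots,\ \varepsilon_{2n}.
$$

Hence $\Omega$ is invertible, and we may identify $\mathfrak{sp}_{2n}(K)$ with $\{X:X^T\Omega+\Omega X=0\}$.

**The basis.** Every matrix is uniquely of the form $X=S\Omega$, and then $X^T\Omega+\Omega X=\Omega(S-S^T)\Omega$. Thus $X\in\mathfrak{sp}_{2n}(K)$ exactly when $S$ is symmetric. With $M_{pq}=E_{pq}\Omega$, a basis of $\mathfrak{sp}_{2n}(K)$ is therefore

$$
B_{ii}=M_{ii},\qquad B_{ij}=M_{ij}+M_{ji}\quad(i<j).
$$

All products are computed by the rule

$$
M_{pq}M_{rs}=\Omega_{qr}M_{ps}. \tag{4}
$$

**The homomorphism.** Put $X_i=(-1)^iB_{ii}$. By (4), $X_iX_j=0$ unless $|i-j|=1$. In particular $X_i^2=0$, and $[X_i,X_j]=0$ for $|i-j|>1$. For $|i-j|=1$,

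$$
X_iX_jX_i=(-1)^j\,\Omega_{ij}\Omega_{ji}\,M_{ii}=X_i,
\qquad\text{so}\qquad
[X_i,[X_i,X_j]]=-2X_iX_jX_i=-2X_i.
$$

Hence $e_i\mapsto X_i$ defines a homomorphism $\phi:\mathfrak{el}_{2n}\to\mathfrak{sp}_{2n}(K)$.

**Conclusion.** For $i<j$, rule (4) gives

$$
B_{ii}B_{i+1,j}=M_{ij},\qquad B_{i+1,j}B_{ii}=-M_{ji},
\qquad\text{so}\qquad [B_{ii},B_{i+1,j}]=B_{ij}.
$$

This is the recursion that defines the interval brackets. Therefore

$$
\phi(e_{ij})=(-1)^{i+(i+1)+\dots+j}\,B_{ij}\qquad(1\le i\le j\le 2n).
$$

So $\phi$ sends the spanning family of Step 1, term by term, to a basis. That family is therefore itself a basis, and $\phi$ is an isomorphism. $\blacksquare$

## 4. A by-product: odd rank

The same two steps identify the algebras of odd rank, which were treated in characteristic zero in [S].

**Corollary.** Let $v=\Omega^{-1}\varepsilon_{2n}$. Then $\mathfrak{el}_{2n-1}\cong\{X\in\mathfrak{sp}_{2n}(K):Xv=0\}$.

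*Proof.* For $X=S\Omega$ with $S$ symmetric, $Xv=S\varepsilon_{2n}$ vanishes exactly when the last row and column of $S$ vanish. The subalgebra on the right thus has basis $B_{ij}$, $1\le i\le j\le 2n-1$. The interval brackets span $\mathfrak{el}_{2n-1}$ by Step 1, and by Step 2 the homomorphism $e_i\mapsto X_i$ sends them, up to sign, to this basis. $\blacksquare$

## References

These are cited for credit and comparison only.

* **[BGG]** A. Berenstein, A. Gainutdinov, V. Gorbounov, *Generalized electrical Lie algebras*, arXiv preprint (2024).
* **[BGKT]** B. Bychkov, V. Gorbounov, A. Kazakov, D. Talalaev, *Electrical networks, Lagrangian Grassmannians and symplectic groups*, Moscow Math. J. 23 (2023).
* **[GT]** V. Gorbounov, D. Talalaev, *Electrical varieties as vertex integrable statistical models*, J. Phys. A 53 (2020).
* **[IPR]** J. in 't panhuis, E. Postma, D. Roozemond, *Extremal presentations for classical Lie algebras*, J. Algebra 322 (2009).
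* **[L]** T. Lam, *Electroid varieties and a compactification of the space of electrical networks*, Adv. Math. 338 (2018).
* **[LP]** T. Lam, P. Pylyavskyy, *Electrical networks and Lie theory*, arXiv (March 2011); Algebra & Number Theory 9 (2015).
* **[S]** Y. Su, *Electrical Lie algebra of classical types*, arXiv preprint (2014).
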